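\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{MS}{Theorem (McDuff--Segal)}
\newtheorem*{BQV}{Theorem (Belmont--Quigley--Vogeli)}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\uN}{\underline N}
\newcommand{\uA}{\underline A}
\newcommand{\oM}{\overline M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
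\newcommand{\fm}{\mathfrak m}
\newcommand{\Sinf}{\Sigma^\infty_+}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\colim}{colim}

\title{Bredon homological stability for all finite groups, with linear ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belmont, Quigley and Vogeli proved that, for a finite abelian group $G$, the Bredon homology of the unordered configuration spaces of a suitable $G$-manifold is finitely generated over a polynomial ring of orbit stabilization maps. We show that their statement holds exactly when $G$ is solvable and normality in $G$ is transitive. After adjoining operations which add part of an orbit, we obtain finite generation for every finite group and all finitely generated coefficients, under a condition on the manifold which is also necessary. Moreover, the generators and all syzygies in homological degree $d$ occur on $O(d)$ points. For cyclic groups and large $d$ we find the optimal bound for the generators, namely $2|G|d$.
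\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $C_n(M)$ for the space of $n$-element subsets of a manifold $M$, and put $C(M)=\coprod_{n\ge0}C_n(M)$. We call $n$ the \emph{weight}. Pushing in a new point from a boundary gives a map $\sigma\colon C_n(M)\to C_{n+1}(M)$, whose effect on homology is classical \cite{McD75,Seg79}; see also \cite[Theorem 1.2]{Pal18}.

\begin{MS}
Let $M$ be connected and the interior of a possibly noncompact manifold with nonempty boundary. Then $\sigma_*\colon H_d(C_n(M))\to H_d(C_{n+1}(M))$ is an isomorphism for $d\le n/2$.
\end{MS}

(In dimension one every $C_n(M)$ is contractible.) Now let $G$ be a finite group, and let $M$ be the interior of a compact smooth $G$-manifold $\oM$. Call $M$ \emph{admissible} if, for every $H\le G$, the fixed set $M^H$ is connected and $\partial\oM$ contains a point with stabilizer $H$. Choose a boundary orbit $G/H$ for each conjugacy class $(H)$. Pushing it in gives a $G$-map $\sigma_{G/H}\colon C_n(M)\to C_{n+|G/H|}(M)$, and these maps generate a polynomial ring $P_G$. The main theorem of \cite{BQV23} is the following.

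\begin{BQV}
If $G$ is abelian and $M$ is admissible, then the Bredon homology $H_d^H(C(M);\uZ)$ is a finitely generated $P_G$-module for all $d$ and all $H\le G$.
\end{BQV}

\subsection{Statement of main results}

This theorem leaves three questions. For which groups is it true? What replaces it for the other groups? In which weights do the generators lie?

A \emph{T-group} is a group in which every subnormal subgroup is normal.

\begin{thmx}[Stability for orbit stabilization maps]\label{A}
Let $G$ be a finite group and let $M$ be admissible. The following are equivalent.
\begin{enumerate}
\item $H_d^H(C(M);\uZ)$ is finitely generated over $P_G$ for all $d$ and all $H\le G$.
\item $H_0^G(C(M);\uZ)$ is finitely generated over $P_G$.
\item $G$ is a solvable T-group.
\end{enumerate}
When these hold, there is a constant $\kappa$ such that $\Tor_j^{P_G}(H_d^H(C(M);\uZ),\Z)$ vanishes in weights greater than $\kappa(d+1)$, for all $j$, $d$ and $H$.
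\end{thmx}

For example, the statement of \cite{BQV23} is true for all groups of squarefree order, and false for $A_4$ and the dihedral group of order $8$.

To treat every group we enlarge the ring. A \emph{stratum} of $\oM$ is a connected component of the set of points with a given stabilizer. Let $F\subseteq\partial\oM$ be a finite $G$-set. We call $F$ \emph{full} if it meets every stratum of positive dimension. A full set exists if $M$ is a representation, and whenever no $M^H$ has a compact component; this includes all admissible $M$ (Lemma \ref{lem:strata}). For an orbit $o\subseteq F$ and $1\le k\le|o|$, there is an equivariant stable map $e_{o,k}$ from $C_n(M)$ to $C_{n+k}(M)$ which adds $k$ of the points of $o$ in all possible ways (Definition \ref{def:Lambda}). The top operation $\sigma_o=e_{o,|o|}$ adds the whole orbit. Put
\[
\Lambda=\Z[\,e_{o,k} : o\in F/G,\ 1\le k\le |o|\,],
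\]
a polynomial ring on $|F|$ variables.

\begin{thmx}[Stability for all finite groups]\label{B}
Let $G$ be any finite group, $M$ the interior of a compact $G$-manifold $\oM$, and $F\subseteq\partial\oM$ a finite $G$-set. The following are equivalent.
\begin{enumerate}
\item $F$ is full.
\item $H_d^H(C(M);\uN)$ is finitely generated over $\Lambda$ for all $d$, all $H\le G$, and all levelwise finitely generated Mackey functors $\uN$.
\item $H_0^G(C(M);\uA)$ is finitely generated over $\Lambda$, where $\uA$ is the Burnside functor.
\end{enumerate}
\end{thmx}

Finite generation is a consequence of the following quantitative theorem, which is our central result. Let $z$ be the number of zero-dimensional strata.

\begin{thmx}[Linear stable range]\label{C}
Suppose that $F$ is full. There is a constant $\kappa$, depending only on $|G|$, $|F|$ and $z$, such that for every connective $G$-spectrum $E$, every $H\le G$ and all $d,j\ge0$,
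\[
\Tor_j^\Lambda\bigl(E_d^H(C(M)),\Z\bigr)\quad\text{vanishes in weights } n>\kappa(d+1).
\]
\end{thmx}

\begin{remark}
The case $j=0$ says that every class in $E_d^H(C_n(M))$ with $n>\kappa(d+1)$ is a sum of stabilized classes, and the case $j=1$ bounds the relations. For $G=e$ and $|F|=1$, the two cases say that $\sigma_*$ is an isomorphism in a linear range. The theorem covers Bredon homology with arbitrary coefficients and equivariant stable homotopy groups. It also covers $RO(G)$-graded groups after a shift in $d$, since $S^{-V}\wedge H\uN$ is bounded below.
\end{remark}

Linear growth is best possible. The natural guess for the slope is $2|G|$, since a class of degree one can require two free orbits.

\begin{thmx}[The optimal slope]\label{D}
Suppose that $F$ is full.
\begin{enumerate}
\item If $M$ has a free stratum of dimension at least two, there is a Mackey functor $\uN$ such that, for every $d$, $H_d^G(C(M);\uN)$ needs a generator of weight $2|G|d$.
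\item If $G$ is cyclic, $M$ is admissible and $E$ is connective, then $E_d^G(C(M))$ is generated over $P_G$ in weights at most $\max(2|G|d,\ |G|d+s)$, where $s$ is the sum of the divisors of $|G|$.
\item For $G=(\Z/2)^r$ there are $M$ and $F$ such that, for every $d\ge1$, some connective $E$ has $E_d^G(C(M))$ not generated over $\Lambda$ in weights less than $r|G|d$.
\end{enumerate}
\end{thmx}

Thus for nontrivial cyclic groups the bound $2|G|d$ is exact once $d\ge s/|G|$; for cyclic $p$-groups this includes all $d\ge2$. By (3), the guess is false in the generality of Theorem \ref{C}.

\begin{remark}
The spectrum in (3) is not an Eilenberg--MacLane spectrum. We do not determine the best slope for integer-graded Bredon homology when $G$ is not cyclic. The constant $\kappa$ from our proof is effective but very large.
\end{remark}

\subsection{Motivation and earlier work}

The spaces $C_n(V)$ govern $V$-fold loop spaces, which is one reason given in \cite{BQV23} for studying their Bredon homology. Theorems \ref{B} and \ref{C} apply to every representation $V$ of every finite group. To our knowledge, \cite{BQV23} is the strongest earlier stability theorem in this setting, and no stable range for Bredon homology was known, even for $G=\Z/2$. Dugger and Hazel \cite{DH26} study the Bredon cohomology of \emph{ordered} configurations in representations. Stability for the ordinary homology of orbifold and orbit configuration spaces is treated in \cite{BT16,BG19}.

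From \cite{BQV23} we take the orbit stabilization maps, the product decomposition of the fixed points of $C(M)$, and the strategy of isotropy separation. Deleting points by a transfer goes back to Dold and McDuff \cite{Dol62,McD75}. Our ring spectrum of stabilizations is a twisted monoid ring in the sense of \cite{HHR16}. The use of elementary symmetric functions is classical in invariant theory; see \cite{SSW25,Sun25} for related finiteness results on Tambara functors. The algebra in Sections \ref{ss:loc} and \ref{ss:induction} adapts two ideas from the study of regularity: approximation of modules \cite{DS04}, and passing from annihilators of local cohomology to its vanishing \cite{Cha02}.

\subsection{Overview of key ideas}

\subsubsection{Adding part of an orbit}
The $K$-fixed points of $C(M)$ have a stabilization map for each $K$-orbit in $F$. Whole $G$-orbits give only certain products of these. The $e_{o,k}$ give enough further polynomials in them to make each one integral over $\Lambda$.

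\subsubsection{From a vanishing line to a stable range}
The McDuff--Segal theorem gives a vanishing line of slope $2|G|$ at the level of spectra. Over a ring in several variables, this alone does not give a linear bound for the generators of a single homology group. We bound the local cohomology of that group, by induction on $G$ and on the set of subgroups at which $E$ is nontrivial. The induction produces enough annihilators to leave just one variable, and then the vanishing line suffices.

\subsubsection{Linear nilpotence}
The annihilators are transfers and powers of resultants. The resultants act nilpotently on the layers of the isotropy filtration. By deleting points, we show that the order of nilpotence is linear in $d$.

\subsection{Outline}
Section \ref{s:prelim} collects the homotopy theory and algebra that we need. Section \ref{s:conf} constructs $\Lambda$ and proves the nilpotence result. Section \ref{s:stab} proves Theorems \ref{B} and \ref{C}, Section \ref{s:orbit} proves Theorem \ref{A}, and Section \ref{s:slope} proves Theorem \ref{D}.

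\subsection{Conventions}
Manifolds and actions are smooth, and $G$-spectra are genuine. We abbreviate $X=C(M)$ and $W_GK=N_GK/K$. The weight $n$ part of a graded module $U$ is $U_n$.

\section{Equivariant homotopy theory and local cohomology}\label{s:prelim}

Sections \ref{ss:iso} and \ref{ss:span} recall standard facts, for which we refer to \cite{LMS86,HHR16}. Section \ref{ss:loc} contains two lemmas on local cohomology.

\subsection{Isotropy separation}\label{ss:iso}

For a $G$-space $Y$, put $E_d^H(Y)=\pi_d^H(E\wedge Y_+)$. Bredon homology is the case $E=H\uN$. The Wirthm\"uller isomorphism gives $E_d^H(Y)\cong(E\wedge G/H_+)^G_d(Y)$. A $G$-spectrum is \emph{$k$-connective} if $\pi_q^H$ vanishes for all $H$ and all $q<k$, and \emph{connective} if this holds for $k=0$.

The geometric fixed point functor $\Phi^K$ takes values in $W_GK$-spectra. It preserves colimits and smash products and sends $\Sinf Y$ to $\Sinf Y^K$. Together the $\Phi^K$ detect equivalences and $k$-connectivity. The \emph{support} $\supp E$ is the set of $K$ with $\Phi^KE\not\simeq0$.

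Let $E$ be connective, with support in a conjugation-closed set $\cS$ of subgroups, and let $K$ be minimal in $\cS$. Smashing with the universal space for the family of subconjugates of $K$ gives a cofiber sequence of connective $G$-spectra
\begin{equation}\label{eq:iso}
E'\to E\to E'',\qquad \supp E'\subseteq (K),\quad \supp E''\subseteq\cS\smallsetminus(K),
\end{equation}
and an isomorphism
\begin{equation}\label{eq:layer}
(E')^G_*(Y)\cong\pi_*(\Phi^KE\wedge Y^K_+)_{hW_GK}.
\end{equation}
If $K$ is normal and contained in every member of $\supp E$, then also
\begin{equation}\label{eq:over}
E^G_*(Y)\cong(\Phi^KE)^{G/K}_*(Y^K).
\end{equation}
Both isomorphisms are natural for stable $G$-maps of $Y$, acting on the right through $\Phi^K$.

\subsection{Spans}\label{ss:span}

A span of $G$-spaces $Y\leftarrow\widetilde Y\to Y'$ whose left leg is a covering with finite fibers gives, by transfer, a map $\Sinf Y\to\Sinf Y'$. This map is unchanged by equivariant homotopies of the right leg. Spans compose by pullback, and $\Phi^K$ corresponds to taking $K$-fixed points of the span.

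If $S$ is a discrete commutative monoid with $G$-action, then $\Sinf S$ is a commutative ring $G$-spectrum. The ring $R_H(S)=\pi_0^H\Sinf S$ is the Grothendieck ring of finite $H$-sets $T$ with an $H$-map to $S$. If $S$ acts equivariantly on $Y$, then $R_H(S)$ acts on $E^H_*(Y)$, with $T$ acting by the span $Y\leftarrow T\times Y\to Y$. Restriction and transfer are $R_G(S)$-linear, and $\tr(y)\alpha=\tr(y\res\alpha)$.

\subsection{Local cohomology}\label{ss:loc}

Let $\fa=(a_1,\dots,a_r)$ be an ideal with homogeneous generators in a nonnegatively graded Noetherian ring $A$. For a complex $U$ of graded modules, let $\Gamma_\fa U$ be obtained by replacing $U$ with the fiber of $U\to U[a_i^{-1}]$, for each $i$ in turn. For a module $U$, its cohomology $H^i_\fa(U)$ vanishes unless $0\le i\le r$. The construction depends only on the radical of $\fa$.

The same construction applies to a graded module $Y$ over a commutative ring spectrum, and again depends only on the radical. It has a spectral sequence \cite{GM95}
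\begin{equation}\label{eq:ss}
H^i_\fa(\pi_qY)\Longrightarrow\pi_{q-i}\Gamma_\fa Y,\qquad d_k\colon(i,q)\to(i+k,q+k-1),\quad k\ge2 .
\end{equation}

\begin{lemma}\label{lem:koszul}
If $H^i_\fa(U)_n=0$ for all $i$ and all $n>b$, then the Koszul homology of $a_1,\dots,a_r$ on $U$ vanishes in weights greater than $b+\sum|a_i|$.
\end{lemma}

\begin{proof}
The map $\Gamma_\fa U\to U$ becomes a quasi-isomorphism after tensoring with the Koszul complex, whose basis elements have weight at most $\sum|a_i|$.
\end{proof}

\begin{lemma}\label{lem:ann}
Let $y_1,\dots,y_s,\tau$ be homogeneous elements which generate an ideal with the same radical as $\fa$. Suppose that each $y_j$ has weight at most $w$ and annihilates $H^i_\fa(U)_n$ for all $i$ and all $n>b$. Then $H^i_\fa(U)_n=0$ for $i\ge2$ and $n>b+2^sw$.
\end{lemma}

\begin{proof}
Put $T_0=\Gamma_\fa U$, and let $T_j$ be the cone of $y_j^{2^{j-1}}$ on $T_{j-1}$. Put $b_j=b+(2^j-1)w$. We claim that, in weights $n>b_j$, every $y_l^{2^j}$ annihilates $H^*(T_j)_n$ and the map $H^i(T_{j-1})_n\to H^i(T_j)_n$ is injective. Let $a\le2^{j-1}w$ be the weight of $y_j^{2^{j-1}}$. Then $n-a>b_{j-1}$, so by induction the long exact sequence breaks into
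\[
0\to H^i(T_{j-1})_n\to H^i(T_j)_n\to H^{i+1}(T_{j-1})_{n-a}\to0 .
\]
In all these weights the outer terms are annihilated by $y_l^{2^{j-1}}$. This proves the claim.

Now $T_s=\Gamma_\fa U'$, where $U'$ is the Koszul complex of these powers on $U$. It lies in cohomological degrees at most $0$, and each $y_j$ acts nilpotently on its cohomology. Hence $T_s\simeq\Gamma_{(\tau)}U'$, which has no cohomology above degree one. The injections above finish the proof.
\end{proof}

\section{Configuration spaces and stabilization maps}\label{s:conf}

We construct the action of $\Lambda$ and describe it on fixed points. The main result of this section is Proposition \ref{prop:nil}.

\subsection{Strata}

For $K\le G$, a \emph{$K$-stratum} is a stratum of $\oM$ regarded as a $K$-manifold. We write $x\sim_Kx'$ if $x$ and $x'$ lie in the same $K$-stratum, and $\Pi_K$ for the set of $K$-orbits of $K$-strata. There are finitely many strata. Each is a manifold with boundary and is a product in an equivariant collar of $\partial\oM$.

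If $K\le K'$, every $K$-stratum is a union of $K'$-strata. Call a point \emph{isolated} if it is a $G$-stratum by itself. A full set $F$ meets every $K$-stratum of positive dimension, and the other $K$-strata are isolated points. So $|\Pi_K|\le|F|+z$. Also $F$ stays full, and $z$ does not increase, on restriction to a subgroup.

\begin{lemma}\label{lem:strata}
\begin{enumerate}
\item If no $M^H$ has a compact component, then every stratum meets $\partial\oM$.
\item If $M$ is admissible and $K$ is abelian or of prime power order, then taking stabilizers identifies $\Pi_K$ with the set of conjugacy classes of subgroups of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use downward induction on the stabilizer $H$ of a stratum $c$. If $c$ is closed, it is a component of $\oM^H$ and so meets the boundary. Otherwise its closure $\bar c$ meets a stratum $c'$ with larger stabilizer. Linear charts show that $\bar c\cap c'$ is open in $c'$, so $c'\subseteq\bar c$. Since $c'$ meets the boundary, $c$ meets the collar, and hence the boundary.

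(2) This is proved in \cite[\S4.5]{BQV23}; we recall the argument. Every $L\le K$ occurs as a stabilizer. If $L<L'\le K$, then $L<N_{L'}L$. So the points with $K$-stabilizer $L$ form the free locus of $W_KL$ acting on the connected manifold $M^L$. Its orbit space is connected by the principal orbit theorem.
\end{proof}

\subsection{Stabilization operations}

\begin{construction}
For $f\in F$, choose a vector field supported near $f$ which is a nonnegative multiple of the inward collar direction and is nonzero at $f$. Choose these fields to have disjoint supports and to be permuted by $G$. Their flows $\epsilon_f^a$, $a\ge0$, commute and preserve all strata. Define
\[
s_f\colon X\to X,\qquad s_f(\xi)=\epsilon^1_f(\xi)\cup\{\epsilon_f^1(f)\}.
\]
The $s_f$ commute, and $gs_fg^{-1}=s_{gf}$. So the monoid $\N^F$ acts equivariantly on $X$.
\end{construction}

\begin{definition}\label{def:Lambda}
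For an orbit $o\subseteq F$, let $e_{o,k}\in R_G(\N^F)$ be the class of the $G$-set of $k$-element subsets of $o$, mapped to $\N^F$ by indicator functions. This defines the action of $\Lambda=\Lambda_G$ on $E^H_*(X)$. We collect the operations in the monic polynomials
\[
p_o(u)=u^{|o|}+e_{o,1}u^{|o|-1}+\dots+e_{o,|o|}.
\]
\end{definition}

A subset of $o$ is the same as a subset of each $H$-orbit in $o$. Hence restriction to $H$ is induced by the ring map
\begin{equation}\label{eq:res}
\Lambda_G\to\Lambda_H,\qquad p_o\mapsto\prod_{o'\in o/H}p_{o'} .
\end{equation}

\subsection{Fixed points}

For $c\in\Pi_K$, let $M_c$ be the quotient by $K$ of the interiors of the strata in $c$. It is a connected manifold. A $K$-invariant configuration is a union of $K$-orbits, which gives the homeomorphism of \cite[\S3.2]{BQV23}:
\begin{equation}\label{eq:fix}
X^K\cong C\Bigl(\coprod_{c\in\Pi_K}M_c\Bigr)=\prod_{c\in\Pi_K}C(M_c).
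\end{equation}
The \emph{size} of a point of $X^K$ is its number of $K$-orbits.

The monoid $(\N^F)^K=\N^{F/K}$ acts on $X^K$. The generator $t_{o'}$ indexed by $o'\in F/K$ acts by the classical stabilization map on the factor $c(o')$ containing $o'$. It acts by a time-one flow on the other factors. Shrinking that time to zero deforms the action, through $W_GK$-equivariant actions, to the product action. We use the product action in connectivity estimates. By the McDuff--Segal theorem,
\begin{equation}\label{eq:MS}
\text{the cofiber of }\ t_{o'}\colon\Sinf C_{k-1}(M_{c(o')})\to\Sinf C_k(M_{c(o')})\ \text{ is $k/2$-connective.}
\end{equation}

Put $A_K=\Z[x_c:c\in\Pi_K]$. Taking $K$-fixed points, and then remembering only components, gives ring maps
\[
\mu_K\colon\Lambda\to\Z[t_{o'}:o'\in F/K],\qquad \phi_K\colon\Lambda\to A_K .
\]
A $K$-invariant subset of $o$ is a union of $K$-orbits, so
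\begin{equation}\label{eq:marks}
\mu_K(p_o)=\prod_{o'\in o/K}(u^{|o'|}+t_{o'}),\qquad
\phi_K(p_o)=\prod_{o'\in o/K}(u^{|o'|}+x_{c(o')}).
\end{equation}

\begin{lemma}\label{lem:radical}
Fix $o\in F/G$ and consider the ideal $(e_{o,1},\dots,e_{o,|o|})$. Its extension along $\mu_K$ has radical $(t_{o'}:o'\in o/K)$. Its extension along \eqref{eq:res} has radical $(e_{o',k}:o'\in o/H,\ k\ge1)$. Consequently $\mu_K$ is a finite ring map.
\end{lemma}

\begin{proof}
Over a field, a monic factor of $u^{|o|}$ is a power of $u$. This gives both radicals, and finiteness follows by the graded Nakayama lemma.
\end{proof}

\subsection{Deleting points}

Assume that $F$ is full. Fix $K$, write $\Pi=\Pi_K$, and let $Q\le W_GK$. For a configuration $\xi\in X^K$, let $[\xi]\in\N^\Pi$ count its points in each $M_c$. Define a stable $Q$-map $\Delta$ from $X^K$ to $X^K\times\N^\Pi$ by the span
\[
X^K\leftarrow\{(\xi,\eta)\in X^K\times X^K:\eta\subseteq\xi\}\to X^K\times\N^\Pi,\qquad
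\xi\leftarrow(\xi,\eta)\mapsto(\eta,[\xi\smallsetminus\eta]).
\]

Next let $m\colon T\to\N^{F/K}$ be a map from a finite $Q$-set. For $t\in T$, put
\[
I_t=\{(o',j):o'\in F/K,\ 1\le j\le m(t)_{o'}\}.
\]
This set indexes the points added by $m(t)$. Let $\delta(T)$ be the $Q$-set of pairs $(t,J)$ with $J\subseteq I_t$. Map it to $\N^{F/K}\times\N^\Pi$ by counting the elements of $J$ over each $o'$, and those of $I_t\smallsetminus J$ over each $c$. This defines an additive map $\delta\colon R_Q(\N^{F/K})\to R_Q(\N^{F/K}\times\N^\Pi)$. Separating the terms with $J=\emptyset$, we write
\[
\delta(y)=y_0+y_+ .
\]
Here $y_0$ is the image of $y$ in $R_Q(\N^\Pi)$, and $y_+$ strictly increases the size in $X^K$.

\begin{lemma}\label{lem:leibniz}
For $y\in R_Q(\N^{F/K})$, we have $\Delta\circ y\simeq\delta(y)\circ\Delta$ as stable $Q$-maps.
\end{lemma}

\begin{proof}
Let $y=[T]$. A subconfiguration of $m(t)\cdot\xi$ is given by $\eta\subseteq\xi$ and $J\subseteq I_t$. So both composite spans have the same left leg, and their maps to $\N^\Pi$ agree.

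Suppose that the elements of $J$ over $o'$ are $j_1<\dots<j_k$. In the first composite, the retained new points lie at times $j_1,\dots,j_k$ on the flow line of $o'$, and $\eta$ has flowed for time $m(t)_{o'}$. In the second, these times are $1,\dots,k$ and $k$. Interpolate linearly between the two lists of times. No collision occurs, because $\epsilon^a_f(f)\notin\epsilon_f^b(M)$ for $0<a\le b$. This is a $Q$-equivariant homotopy between the right legs.
\end{proof}

Let $D$ be a connective spectrum with an action of $Q=W_GK$, and write $h_d(Y)=\pi_d(D\wedge Y_+)_{hQ}$. Put $B=(|F|+z)(2d+|G|)$.

\begin{lemma}\label{lem:detect}
If $0\ne\alpha\in h_d(X^K)$, then $\Delta\alpha\in h_d(X^K\times\N^\Pi)$ has a nonzero component of size at most $B$.
\end{lemma}

\begin{proof}
The span defining $\Delta$ lies over $\N^\Pi$, where $(\eta,\mathbf j)$ maps to $[\eta]+\mathbf j$. So $\Delta$ is a direct sum of maps indexed by the $Q$-orbits in $\N^\Pi$. By Shapiro's lemma we may replace $Q$ by a stabilizer. Thus we assume that $\alpha$ is carried by the component of $X^K$ indexed by a $Q$-fixed element $\mathbf n=(n_c)$.

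Suppose that $n_c\ge2d+|G|$ for some $c$ of positive dimension. Choose $o'\in F/K$ lying in $c$. The sum of the $Q$-orbit of $o'$ is a $Q$-fixed element of $\N^{F/K}$. It adds the same number of points, at most $|G|$, to each factor in the $Q$-orbit of $c$. By \eqref{eq:MS}, the resulting map into the component $\mathbf n$ has $(d+1)$-connective cofiber, so it is surjective on $h_d$.

Repeating this, we write $\alpha=\tau\alpha'$, where $\tau\in\N^{F/K}$ is $Q$-fixed and $\alpha'\neq0$ has size at most $B$. The component of $\Delta\alpha'$ in which nothing is deleted is $\alpha'$. So $\Delta\alpha'$ has a nonzero component $\beta$ of least size, and this size is at most $B$. By Lemma \ref{lem:leibniz}, the component of $\Delta\alpha$ of the same size is $\tau_0\beta$. Finally, $\tau_0$ acts by translation on $\N^\Pi$. This is an injection of $Q$-sets, so it is split injective on $h_d(X^K\times\N^\Pi)$.
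\end{proof}

\begin{proposition}\label{prop:nil}
Put $\nu(d)=(|F|+z)(2d+|G|)+d+1$. If $y\in\Lambda$ and $\phi_K(y)=0$, then $y^{\nu(d)}$ acts as zero on $\pi_d(D\wedge X^K_+)_{hW_GK}$.
\end{proposition}

\begin{proof}
We also write $y$ for $\Phi^Ky\in R_Q(\N^{F/K})$. The underlying nonequivariant class of $y_0$ is $\phi_K(y)=0$. So $y_0$ acts as zero on the $E^2$-page of the homotopy orbit spectral sequence for $h_*(X^K\times\N^\Pi)$. The filtration in degree $d$ has at most $d+1$ steps, so $y_0^{d+1}$ acts as zero on $h_d$.

Since $y_0$ and $y_+$ commute, every surviving term of
\[
\Delta(y^{B+d+1}\alpha)=(y_0+y_+)^{B+d+1}\Delta\alpha
\]
contains at least $B+1$ factors $y_+$, and so has size greater than $B$. Lemma \ref{lem:detect} gives $y^{B+d+1}\alpha=0$.
\end{proof}

\section{Equivariant homological stability}\label{s:stab}

We assume that $F$ is full until Section \ref{ss:proofs}. We first refine the weight grading according to the support of $E$, and then prove a vanishing line for spectra. Theorem \ref{thm:main} converts this into a statement about each homology group.

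\subsection{Blocks}

Let $\cS$ be a conjugation-closed set of subgroups. A $G$-invariant subset $\omega\subseteq\oM$ is \emph{$\cS$-saturated} if it is a union of $K$-strata for every $K\in\cS$. When $\cS\ne\emptyset$, the minimal nonempty saturated sets partition $\oM$. We call them \emph{blocks}; there are at most $|F|+z$ of them.

Suppose that $\supp E\subseteq\cS$. Let $X'$ be the disjoint union of the subspaces of $X$ on which the number of points in each block is constant. The map $X'\to X$ respects the actions of $G$ and $\N^F$. By \eqref{eq:fix}, it is a homeomorphism on $K$-fixed points for $K\in\cS$. Hence $E\wedge X'_+\simeq E\wedge X_+$, and $E\wedge X_+$ is graded by the numbers of points in the blocks.

For a saturated set $\omega$, we call the number of points in $\omega$ the \emph{$\omega$-weight}. It is preserved by restrictions, transfers and the maps in \eqref{eq:iso}. Let $\Lambda_\omega$ be the polynomial ring on the $e_{o,k}$ with $o\subseteq\omega$, and let $\fm_\omega$ be the ideal generated by these variables.

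\begin{lemma}\label{lem:graph}
Let $\omega$ be a block. Form a graph on the $G$-orbits in $F\cap\omega$ by joining two orbits if they contain points $f\sim_K\tilde f$ for some $K$ minimal in $\cS$. This graph is connected.
\end{lemma}

\begin{proof}
If $K\le K'$, then $\sim_{K'}$ implies $\sim_K$. So any two of the orbits contain points joined by a chain $x_0\sim_{K_1}x_1\sim_{K_2}\cdots\sim_{K_l}x_l$, with each $K_i$ minimal in $\cS$ and consecutive points distinct.

We first remove isolated points from the chain. Suppose that $x=x_i$ is isolated, and put $K=K_i$ and $K'=K_{i+1}$. The $K$-stratum and the $K'$-stratum through $x$ have positive dimension. In a linear chart centered at $x$, choose nonzero vectors $v$ fixed by $K_x$ and $v'$ fixed by $K'_x$, with $v+v'\ne0$. Translation by multiples of $v'$ preserves $K'$-stabilizers, and translation by multiples of $v$ preserves $K$-stabilizers. Therefore
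\[
x_{i-1}\sim_Kv\sim_{K'}v+v'\sim_Kv'\sim_{K'}x_{i+1}.
\]
The three new points are not isolated, because stabilizers are constant along open rays.

Once no $x_i$ is isolated, replace each intermediate point by a point of $F$ in the same $G$-stratum. This gives a path in the graph.
\end{proof}

\subsection{A vanishing line}

\begin{lemma}\label{lem:line}
Let $E$ be connective with support in $\cS$, and let $\omega$ be $\cS$-saturated. Then $\pi_q^G\Gamma_{\fm_\omega}(E\wedge X_+)$ vanishes in $\omega$-weights $n>2|G|(q+|F|)+z$.
\end{lemma}

\begin{proof}
It suffices to show that, for $K\in\cS$, the spectrum $\Phi^K\Gamma_{\fm_\omega}(E\wedge X_+)$ is $\bigl(\frac{n-z}{2|G|}-|F|\bigr)$-connective in $\omega$-weight $n$. By Lemma \ref{lem:radical} and \eqref{eq:fix}, this spectrum is
\[
\Phi^KE\wedge\bigwedge_{c\subseteq\omega}\Gamma_c\Sinf C(M_c)\wedge\bigwedge_{c\not\subseteq\omega}\Sinf C(M_c),
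\]
where $\Gamma_c$ is taken with respect to the variables $t_{o'}$ lying in $c$. Let $r_c$ be the number of these variables.

Suppose that $c\subseteq\omega$ has positive dimension, so that $r_c\ge1$. Using one variable gives, in size $k\in\Z$, the fiber of
\[
\Sinf C_k(M_c)\to\colim_j\Sinf C_j(M_c).
\]
By \eqref{eq:MS}, this fiber is $(\frac12\max(k,0)-1)$-connective. Each further variable replaces the part of size $k$ by the fiber of its map to a colimit of parts of larger size. This lowers the bound by at most one. So $\Gamma_c\Sinf C(M_c)$ is $(\frac12\max(k,0)-r_c)$-connective in size $k$.

A summand with sizes $k_c$ has $\omega$-weight at most $z+|G|\sum\max(k_c,0)$, the sum being over those $c\subseteq\omega$ of positive dimension. Since $\sum r_c\le|F|$, the claim follows.
\end{proof}

\subsection{Vanishing of local cohomology}\label{ss:induction}

\begin{theorem}\label{thm:main}
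There is a constant $\kappa$, depending only on $|G|$, $|F|$ and $z$, with the following property. If $E$ is connective with support in $\cS$, and $\omega$ is $\cS$-saturated, then for all $i,d\ge0$,
\[
H^i_{\fm_\omega}\bigl(E_d^G(X)\bigr)\quad\text{vanishes in $\omega$-weights greater than }\kappa(d+1).
\]
\end{theorem}

\begin{proof}
Fix upper bounds for $|G|$, $|F|$ and $z$; all constants will depend only on these. We use lexicographic induction on the pair $(|G|,|\cS|)$, which takes finitely many values. If $\cS$ is empty, then $E\simeq0$. Otherwise let $\kappa_1$ be a constant valid for all smaller pairs. Put $U_d=E_d^G(X)$.

\emph{Step 1: reduction to a block.}
Suppose that $\kappa'$ works for blocks. If $\omega'\subseteq\omega$ is a block, there is a spectral sequence
\[
H^*_{\fm_{\omega\smallsetminus\omega'}}H^*_{\fm_{\omega'}}(U_d)\Longrightarrow H^*_{\fm_\omega}(U_d).
\]
The variables of $\Lambda_{\omega\smallsetminus\omega'}$ have $\omega'$-weight zero. So the abutment vanishes in $\omega'$-weights greater than $\kappa'(d+1)$. This holds for each block in $\omega$, so $(|F|+z)\kappa'$ works for $\omega$.

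A block which misses $F$ consists of isolated points. For such a block $\fm_\omega=0$ and the $\omega$-weights are at most $z$. We may therefore assume that $\omega$ is a block meeting $F$. From now on, weight means $\omega$-weight and $\fm=\fm_\omega$.

\emph{Step 2: if $o\subseteq\omega$ and $0<k<|o|$, then $e_{o,k}$ annihilates $H^*_\fm(U_d)_n$ for $n>\kappa_1(d+1)$.}
A $k$-element subset of $o$ has a proper stabilizer. So $e_{o,k}$ is a sum of transfers from proper subgroups $H$. Each summand acts by a $\Lambda$-linear map which factors through $\res\colon U_d\to E_d^H(X)$. As an $H$-spectrum, $E$ is supported on $\{K\in\cS:K\le H\}$, and $\omega$ is saturated for this set. By Lemma \ref{lem:radical} and the induction hypothesis for $H$, we have $H^*_\fm(E_d^H(X))_n=0$.

\emph{Step 3: if $K$ is minimal in $\cS$ and $y\in\Lambda_\omega$ is homogeneous with $\phi_K(y)=0$, then $y^{2\nu(d)}$ annihilates $H^*_\fm(U_d)_n$ for $n>\kappa_1(d+1)$.}
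Write $\nu=\nu(d)$, and consider the map $\pi\colon U_d\to(E'')^G_d(X)$ from \eqref{eq:iso}. By \eqref{eq:layer} and Proposition \ref{prop:nil}, $y^\nu$ annihilates $(E')^G_d(X)$ and $(E')^G_{d-1}(X)$. Hence it annihilates the kernel and the cokernel of $\pi$.

For $\beta\in(E'')^G_d(X)$, choose $\alpha$ with $\pi(\alpha)=y^\nu\beta$, and put $\rho(\beta)=y^\nu\alpha$. This is a well-defined $\Lambda$-linear map, and $\rho\pi=y^{2\nu}$. So $y^{2\nu}$, acting on $H^*_\fm(U_d)_n$, factors through $H^*_\fm((E'')^G_d(X))_n$. The latter vanishes by the induction hypothesis for $\cS\smallsetminus(K)$.

\emph{Step 4: the groups $H^i_\fm$ for $i\ge2$.}
Choose a spanning tree of the graph in Lemma \ref{lem:graph}. Let $\{o,\tilde o\}$ be an edge of the tree, given by $f\sim_K\tilde f$. Consider the resultant
\[
y_{o,\tilde o}=\Res(p_o,p_{\tilde o})\in\Lambda_\omega,
\]
which is homogeneous of weight $|o||\tilde o|\le|G|^2$. Let $c\in\Pi_K$ contain $f$ and $\tilde f$. By \eqref{eq:marks}, both $\phi_K(p_o)$ and $\phi_K(p_{\tilde o})$ are divisible by $u^{|Kf|}+x_c$. So $\phi_K(y_{o,\tilde o})=0$, and Step 3 applies.

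Let $y_1,\dots,y_s$ list the elements $e_{o,k}$ of Step 2 together with the powers $y_{o,\tilde o}^{2\nu(d)}$. Then $s<|F|$, and each $y_j$ has weight at most $2\nu(d)|G|^2$. Put $\tau=\sigma_{o_0}$ for one orbit $o_0\subseteq F\cap\omega$.

We claim that $(y_1,\dots,y_s,\tau)$ has radical $\fm$. Modulo a prime containing these elements, each $p_o$ becomes $u^{|o|}+\sigma_o$. If $\sigma_o$ vanishes and $\{o,\tilde o\}$ is an edge of the tree, then $y_{o,\tilde o}$ becomes $\pm\sigma_{\tilde o}^{|o|}$, so $\sigma_{\tilde o}$ vanishes too. Starting from $o_0$, we find that every $\sigma_o$ vanishes. This proves the claim.

Since $\nu(d)$ is linear in $d$, Lemma \ref{lem:ann} gives a constant $\kappa_2$ such that $H^i_\fm(U_d)_n=0$ whenever $i\ge2$ and $n>\kappa_2(d+1)$.

\emph{Step 5: the groups $H^0_\fm$ and $H^1_\fm$.}
Apply \eqref{eq:ss} to $(E\wedge X_+)^G$. For $i\le1$, the term $H^i_\fm(U_d)$ receives no differentials. Its outgoing differentials land in groups $H^{i'}_\fm(U_q)$ with $i'\ge2$ and $q<d+|F|$. These vanish in weights $n>\kappa_2(d+|F|)$ by Step 4. In such weights, $H^i_\fm(U_d)_n$ is therefore a subquotient of $\pi^G_{d-i}\Gamma_\fm(E\wedge X_+)_n$. By Lemma \ref{lem:line}, it vanishes if also $n>2|G|(d+|F|)+z$. Both bounds are linear in $d$, which completes the induction.
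\end{proof}

\subsection{Finite generation and the stable range}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{C}]
Apply Theorem \ref{thm:main} to $E\wedge G/H_+$, with $\cS$ the set of all subgroups and $\omega=\oM$. The groups $\Tor_j^\Lambda(-,\Z)$ are the Koszul homology of the $e_{o,k}$, whose weights sum to at most $|F||G|$. Now use Lemma \ref{lem:koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (1). By Theorem \ref{C}, the module is generated in finitely many weights, so it suffices to show that each $H_d^H(C_n(M);\uN)$ is a finitely generated group. Choose a finite equivariant triangulation of $\oM$ \cite{Ill78}. The ordered configuration space of $M$ is the complement of an invariant subpolyhedron in the compact $(G\times\Sigma_n)$-polyhedron $\oM^n$. It therefore deformation retracts equivariantly onto a finite complex. So $C_n(M)$ has the homotopy type of a finite $G$-complex, and (2) follows. Clearly (2) implies (3).

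For (3)$\Rightarrow$(1), use the $\Lambda$-linear surjection
\[
H_0^G(X;\uA)\to\pi_0\Phi^G(H\uA\wedge X_+)=\Z[\pi_0X^G].
\]
Suppose that some $c\in\Pi_G$ of positive dimension misses $F$. Then $\Lambda$ preserves the number of points in $M_c$. The target is thus an infinite direct sum of nonzero submodules, and is not finitely generated.
\end{proof}

\section{Stability for orbit stabilization maps}\label{s:orbit}

We now determine when the operations $e_{o,k}$ with $k<|o|$ can be dispensed with. The answer is a condition on restrictions of orbits, which we first identify group-theoretically.

\subsection{Restricting orbits}

We use two classical results on finite groups. Robinson \cite{Rob68} proved that $G$ is a solvable T-group if, for every Sylow subgroup $P$, all subgroups of $P$ are normal in $N_GP$. Gasch\"utz \cite{Gas57} proved that a solvable T-group has an abelian normal Hall subgroup $A$ such that every subgroup of $G/A$ is normal.

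\begin{lemma}\label{lem:T}
A finite group $G$ is a solvable T-group if and only if the following holds.
\begin{itemize}
\item[$(*)$] Whenever $L\le K\le G$ and $K$ has prime power order, some orbit $G/H$ restricts to a disjoint union of copies of $K/L$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $(*)$. If $L$ is normal in such a $K$, then $L$ is the kernel of the action of $K$ on $G/H$. So $L$ is the intersection of $K$ with a normal subgroup of $G$. Any subgroup $L$ of a Sylow subgroup $P$ is subnormal in $P$. Applying the observation along a subnormal series gives $L=P\cap N$ with $N$ normal in $G$. Hence $N_GP$ normalizes $L$, and Robinson's theorem applies.

Conversely, let $G$ be a solvable T-group, with $A$ as above, and let $L\le K$ be $p$-subgroups. If $p$ divides $|A|$, then $K\le A$, so $L$ is subnormal and hence normal in $G$; put $H=L$. Otherwise put $H=AL$. In both cases $H$ is normal in $G$ and $H\cap K=L$. So every point of $G/H$ has $K$-stabilizer $L$.
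\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{lem:strata}(1), the orbits defining $P_G$ lie in a finite $G$-set $F\subseteq\partial\oM$ meeting every stratum. Thus $P_G\subseteq\Lambda$, and every $A_K$ is finite over $\Lambda$ by Lemma \ref{lem:radical}.

Let $K$ have prime power order. By Lemma \ref{lem:strata}(2), $A_K$ has one variable for each isomorphism class of orbits $K/L$. The monomial $\phi_K(\sigma_{G/H})$ records the orbits of $K$ on $G/H$. A polynomial ring over $\Z$ or $\F_p$ is finite over a subalgebra generated by nonconstant monomials exactly when each variable has a power among those monomials. So $(*)$ holds for $K$ if and only if $A_K$ is finite over $P_G$, and the same is true with $A_K/p$ in place of $A_K$.

Also, $\pi_0\Phi^KH\uZ$ is $\Z$ modulo the indices of the proper subgroups of $K$. It is $\F_p$ if $K$ is a nontrivial $p$-group, and zero if $|K|$ is not a prime power. In the latter case the ring spectrum $\Phi^KH\uZ$ vanishes.

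Clearly (1) implies (2). Assume (2), and let $K$ be a nontrivial $p$-subgroup. The $\Lambda$-linear map
\[
H_0^G(X;\uZ)\to\pi_0\Phi^K(H\uZ\wedge X_+)=A_K/p
\]
sends the empty configuration to $1$. Its image therefore contains the image of $\Lambda$, which is then finite over the Noetherian ring $P_G$. Hence $A_K/p$ is finite over $P_G$. This proves $(*)$, and (3) follows from Lemma \ref{lem:T}.

Assume (3). Put $U=H_d^H(X;\uZ)=E_d^G(X)$, where $E=H\uZ\wedge G/H_+$ is supported on subgroups of prime power order. Let $I$ be the intersection of the ideals $\ker\phi_K$ for these subgroups. By repeated use of \eqref{eq:iso}, \eqref{eq:layer} and Proposition \ref{prop:nil}, every element of $I$ acts nilpotently on $U$. So $I^lU=0$ for some $l$.

By $(*)$, the ring $\Lambda/I\subseteq\prod_KA_K$ is finite over $P_G$, and hence so is $\Lambda/I^l$. Theorem \ref{B} now gives (1). Moreover, the $\sigma_{G/H}$ and the $e_{o,k}$ generate ideals with the same radical in $\Lambda/I^l$, so they define the same local cohomology of $U$. The bound on $\Tor^{P_G}$ follows from Theorem \ref{thm:main} and Lemma \ref{lem:koszul}.
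\end{proof}

\section{The optimal slope}\label{s:slope}

The three subsections below prove the three parts of Theorem \ref{D}.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Let $\uN$ have value $\F_2$ at $G/G$ and zero on all other orbits. Then $H_*^G(X;\uN)=H_*(X^G;\F_2)$, with $\Lambda$ acting through $\mu_G$. Let $c\in\Pi_G$ be free and of dimension at least two. The component $C_{2d}(M_c)$ of $X^G$ has weight $2|G|d$. The decomposable classes in its homology are sums of stabilizations from $C_{2d-1}(M_c)$, so their images in $H_d(B\Sigma_{2d};\F_2)$ come from $B\Sigma_{2d-1}$.

Rotating $d$ pairs of points in disjoint discs gives a class in $H_d(C_{2d}(M_c);\F_2)$. Its image is $\gamma^d$, where $\gamma$ generates $H_1(B\Sigma_2;\F_2)$. The ring $\bigoplus_kH_*(B\Sigma_k;\F_2)$ is polynomial, and its generators include $\gamma$ and the point class of $B\Sigma_1$ \cite{Nak61}. So $\gamma^d$ does not come from $B\Sigma_{2d-1}$, and the class is indecomposable.
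\end{proof}

\subsection{Cyclic groups}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Take $F$ to be the union of the orbits defining $P_G$. It is full by Lemma \ref{lem:strata}(2), and $|F|=s$. Generation can be checked after localizing at each prime $p$. The idempotents of the $p$-local Burnside ring \cite{Dre69} split $E_{(p)}$ into summands, each supported on the subgroups with a fixed prime-to-$p$ part. Such subgroups form a chain. So we may assume that $\supp E$ lies in a chain $\cS$, and we induct on its length.

Let $K$ be the least member of $\cS$, and form \eqref{eq:iso}. Write $U'_q$, $U_q$, $U''_q$ for the groups in degree $q$ associated with $E'$, $E$, $E''$. By \eqref{eq:over}, all three are $G/K$-equivariant homology groups of $X^K$.

By Lemma \ref{lem:strata}(2), $\Pi_K$ is the set of subgroups $L\le K$, with trivial action of $G/K$. So $\Delta$ gives maps $V\to V[x_L:L\le K]$ for each of these groups $V$, compatibly with the long exact sequence. Setting all variables but $x_L$ to zero gives maps $\partial_L\colon V\to V[x_L]$, and the constant term of $\partial_L\alpha$ is $\alpha$.

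Put $a=[G:K]$. For $L\le K$, the operation $\tau_L=\sigma_{G/L}$ adds $a$ points to the factor of \eqref{eq:fix} indexed by $L$. Lemma \ref{lem:leibniz} gives
\[
\partial_L\tau_{L'}=\tau_{L'}\partial_L\quad(L'\ne L),\qquad \partial_L\tau_L=\chi_L\,\partial_L,
\]
where $\chi_L$ is a monic polynomial in $x_L$ of degree $a$ over $R_{G/K}(\N^{F/K})$.

These relations force $\tau_L$ to be injective. Indeed, $\tau_L\alpha=0$ gives $\chi_L\partial_L\alpha=0$, hence $\partial_L\alpha=0$, hence $\alpha=0$. The same argument applies modulo any of the other $\tau_{L'}$, and to the kernels and images in the long exact sequence. So the $\tau_L$ form a regular sequence on all these modules. Writing a bar for the quotient by the $\tau_L$, we obtain an exact sequence of $P_G$-modules
\begin{equation}\label{eq:bar}
\overline U'_d\to\overline U_d\to\overline U''_d\to\overline U'_{d-1}.
\end{equation}

By regularity and \eqref{eq:layer}, $\overline U'_q$ is $\pi_q$ of the homotopy orbits of $\Phi^KE$ smashed with the cofibers of the $\tau_L$ on the factors of \eqref{eq:fix}. In size $k_L$, the cofiber of $\tau_L$ is $\frac12\max(k_L-a+1,0)$-connective by \eqref{eq:MS}. A point of that factor has weight $[K:L]$. So $\overline U'_q$ vanishes in weights greater than
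\[
2|K|q+(a-1)\sum_{L\le K}[K:L].
\]
If $K=G$, this bound is $2|G|q$ and $E''\simeq0$, so we are done. Otherwise the bound is at most $|G|q+s$.

In the latter case, let $\alpha\in\overline U_d$ have weight $n>\max(2|G|d,|G|d+s)$. By induction, its image in $\overline U''_d$ is a sum $\sum_H\sigma_{G/H}\beta_H$. Each $\beta_H$ has weight at least $n-|G|>|G|(d-1)+s$, so it lifts to some $\alpha_H\in\overline U_d$ by \eqref{eq:bar}. The difference $\alpha-\sum_H\sigma_{G/H}\alpha_H$ comes from $(\overline U'_d)_n=0$. So $\alpha$ is decomposable.
\end{proof}

\subsection{Elementary abelian groups}

\begin{proof}[Proof of Theorem \ref{D}(3)]
Write $G=J_1\times\dots\times J_r$ with $|J_j|=2$. Put $L_j=\prod_{i\ne j}J_i$, and let $\lambda_j$ be the sign representation with kernel $L_j$. Let $J_j$ act on the disc $D^2$ by a reflection, and put
\[
\oM=\coprod_jG\times_{J_j}D^2 .
\]
In the $j$th piece choose a free boundary orbit $o_j$ and a boundary orbit $o'_j\cong G/J_j$. Their union $F$ is full. We have $H_0(X^G;\F_2)=\F_2[a_j,b_j:1\le j\le r]$, where $\sigma_{o_j}$ and $\sigma_{o'_j}$ act as $a_j$ and $b_j$.

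The element $y_j=\sigma_{o_j}-\sigma_{o'_j}^2$ has weight $|G|$. The group $L_j$ acts freely on the $j$th piece with quotient $D^2$, so $\phi_{L_j}(y_j)=0$.

Let $\cF$ be the family of subgroups containing no $L_j$. With $H\F_2$ inflated from the trivial group, put
\[
E=\widetilde{E\cF}\wedge S^{d-d(\lambda_1+\dots+\lambda_r)}\wedge H\F_2 .
\]
Its nonzero geometric fixed points are $\Phi^GE=\Sigma^dH\F_2$ and $\Phi^{L_j}E=S^{d-d\lambda_j}\wedge H\F_2$. So $E$ is connective. Isotropy separation and the Thom isomorphism give an exact sequence of $\Lambda$-modules
\[
E_d^G(X)\to\F_2[a_j,b_j]\xrightarrow{(\theta_j)}\bigoplus_jH_{d-1}\bigl((X^{L_j})_{hG/L_j};\F_2\bigr).
\]
By Proposition \ref{prop:nil}, the nonzero polynomial $\prod_j(a_j-b_j^2)^{\nu(d)}$ lies in the kernel of $(\theta_j)$. It therefore suffices to show that $\ker\theta_j$ consists of multiples of $(a_j-b_j^2)^d$. For then the image of $E_d^G(X)$ is nonzero and concentrated in weights at least $r|G|d$.

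With a point in place of $X$, the map $\theta_j$ sends $1$ to the generator of $H_{d-1}(B\Z/2;\F_2)$. Indeed, $1$ is nonzero in Tate cohomology, and it cannot lift to $\pi_0(S^{-d\lambda_j}\wedge H\F_2)^{h\Z/2}=H^{-d}(B\Z/2;\F_2)=0$. By naturality, for $\xi\in X^G$, the class $\theta_j[\xi]$ is the image of that generator under $B\Z/2\times\{\xi\}\to(X^{L_j})_{hG/L_j}$.

In $X^{L_j}$, the $j$th piece of $M$ contributes a factor $C(\mathbb R^2)$. Each other piece contributes the square of its contribution to $X^G$, which is included diagonally. So two monomials map to the same component of $(X^{L_j})_{hG/L_j}$ only if they agree in all variables other than $a_j,b_j$ and have the same weight. It is thus enough to consider an element $g=\sum_ig_ia_j^ib_j^{k-2i}$, multiplied by one monomial in the other variables, which lies in $\ker\theta_j$.

The permutation bundle on $C_k(\mathbb R^2)$ is equivariant. At a configuration with $i$ free orbits it restricts to a bundle on $B\Z/2$ with total Stiefel--Whitney class $(1+x)^i$, where $x$ generates $H^1(B\Z/2;\F_2)$. Pairing with $w_lx^{d-1-l}$ gives
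\[
\sum_ig_i\binom il=0\qquad(0\le l<d).
\]
This says that $(t-1)^d$ divides $\sum_ig_it^i$. Equivalently, $(a_j-b_j^2)^d$ divides $g$.
\end{proof}

\begin{thebibliography}{BQV23}

\bibitem[BT16]{BT16} J.~Bailes and T.~Tran, \emph{Homological stability for configuration spaces of orbifolds}, arXiv:1602.04897.

\bibitem[BQV23]{BQV23} E.~Belmont, J.~D.~Quigley and C.~Vogeli, \emph{Bredon homological stability for configuration spaces of $G$-manifolds}, arXiv:2311.02459.

\bibitem[BG19]{BG19} C.~Bibby and N.~Gadish, \emph{A generating function approach to new representation stability phenomena in orbit configuration spaces}, arXiv:1911.02125.

\bibitem[Cha02]{Cha02} M.~Chardin, \emph{Cohomology of projective schemes: from annihilators to vanishing}, arXiv:math/0209338.

\bibitem[DS04]{DS04} H.~Derksen and J.~Sidman, \emph{Castelnuovo--Mumford regularity by approximation}, Adv. Math. 188 (2004), 104--123.

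\bibitem[Dol62]{Dol62} A.~Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. 75 (1962), 8--16.

\bibitem[Dre69]{Dre69} A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. 110 (1969), 213--217.

\bibitem[DH26]{DH26} D.~Dugger and C.~Hazel, \emph{$RO(G)$-graded Bredon cohomology of Euclidean configuration spaces}, Algebr. Geom. Topol. 26 (2026), 437--484.

\bibitem[Gas57]{Gas57} W.~Gasch\"utz, \emph{Gruppen, in denen das Normalteilersein transitiv ist}, J. Reine Angew. Math. 198 (1957), 87--92.

\bibitem[GM95]{GM95} J.~P.~C.~Greenlees and J.~P.~May, \emph{Completions in algebra and topology}, in: Handbook of Algebraic Topology, North-Holland, 1995, 255--276.

\bibitem[HHR16]{HHR16} M.~A.~Hill, M.~J.~Hopkins and D.~C.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016), 1--262.

\bibitem[Ill78]{Ill78} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978), 199--220.

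\bibitem[LMS86]{LMS86} L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[McD75]{McD75} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975), 91--107.

\bibitem[Nak61]{Nak61} M.~Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. 73 (1961), 229--257.

\bibitem[Pal18]{Pal18} M.~Palmer, \emph{Twisted homological stability for configuration spaces}, Homology Homotopy Appl. 20 (2018), 145--178.

\bibitem[Rob68]{Rob68} D.~J.~S.~Robinson, \emph{A note on finite groups in which normality is transitive}, Proc. Amer. Math. Soc. 19 (1968), 933--937.

\bibitem[SSW25]{SSW25} J.~Schuchardt, B.~Spitz and N.~Wisdom, \emph{Algebraically closed fields in equivariant algebra}, arXiv:2505.05539.

\bibitem[Seg79]{Seg79} G.~Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979), 39--72.

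\bibitem[Sun25]{Sun25} E.~Sun, \emph{The levelwise finite generation of free Tambara functors}, arXiv:2508.08340.

\end{thebibliography}

\end{document}
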